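\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\fg{{\mathfrak g}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Limits of quadrics]{Limits of quadrics and the strong maximal rank
conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

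\begin{abstract}
We give a short proof of the theorem, due to Liu, Osserman, Teixidor i Bigas
and Zhang and to Jensen and Payne, that no $\fg^6_{g+3}$ on a general curve of
genus $g=22$ or $23$ maps the curve into a quadric. The proof treats all
$g\geq 21$ at once. It follows a single hypothetical quadric along a chain of
genus-$1$ curves, recording its order of vanishing and one cross-ratio.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harris, Mumford and Eisenbud \cite{HM,Ha,EH87} proved that the moduli space
$\cM_g$ is of general type for $g\geq 24$ by exhibiting effective divisors of
small slope. Farkas, Jensen and Payne \cite{FJP} reached genus $22$ and $23$
by means of the following loci, which had been proposed for this purpose by
Farkas.

\begin{defn}
For $g\geq 21$, let $\cD_g\subseteq\cM_g$ be the set of curves $X$ carrying a
linear series $(\sL,V)$ of dimension $6$ and degree $g+3$ for which the
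multiplication map
\begin{equation}\label{eq:mult}
\Sym^2V\to\Gamma(X,\sL^{\otimes 2})
\end{equation}
has a nonzero kernel; equivalently, for which the image of $X$ in $\PP^6$ is
contained in a quadric.
\end{defn}

Before $\cD_g$ can serve as a divisor, one must know that it is not all of
$\cM_g$. This is the subject of the present paper.

\begin{thm}\label{thm:main}
In characteristic $0$, the locus $\cD_g$ is a proper closed subset of $\cM_g$
for every $g\geq 21$, and in particular for $g=22$ and $g=23$. Moreover, a
general chain of $g$ curves of genus $1$ lies outside the closure of $\cD_g$
in $\overline{\cM}_g$.
\end{thm}

Here the Brill-Noether number is $\rho=g-21$, while the expected codimension
of the locus of linear series where \eqref{eq:mult} has a kernel is $g-20$.
The theorem is therefore an instance of the strong maximal rank conjecture of
Aprodu and Farkas \cite[Conjecture 5.4]{AF}, without their upper bound on
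$\rho$. Farkas \cite{Fa09} proved that $\cD_{21}\neq\cM_{21}$. The cases
$g=22,23$ are the main theorem of Liu, Osserman, Teixidor i Bigas and Zhang
\cite{LOTZ}, who also obtained the assertion on chains for $g=22$. These two
cases were proved independently, by tropical methods, by Jensen and Payne
\cite{JP,FJP}. The cases $g\geq 24$ appear to be new; see \cite{Li,Ro} for
recent accounts of what is known. The application to the Kodaira dimension
also needs a class computation and a finiteness statement, both found in
\cite{FJP}, and we do not revisit these.

Both existing proofs degenerate the curve and then construct $28$ independent
products of sections. To do so they must know which sections survive in the
limit, and this depends on more than the limit linear series. The result is a
long case analysis which grows with $\rho$. In genus $23$ both proofs also
restrict the direction from which the singular curve is approached.

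We instead suppose that \eqref{eq:mult} has a kernel, and specialize one
element $q$ of it. Its suitably normalized order of vanishing $\gamma$ is
nondecreasing along the chain, starts at $2$ or more, and ends at $4$ or less.
We show that $\gamma$ must nevertheless reach $5$. Where $\gamma$ is constant
and $q$ has at most three leading terms, these terms carry at most one
modulus, a cross-ratio. At certain components this cross-ratio is a
nonconstant function of the position of the nodes. If the nodes are generic,
two such components impose incompatible conditions, so $\gamma$ has to
increase. Because each basis of sections is used only on one component or at
one node, no classification of limits is needed, and neither $\rho$ nor the
direction of approach plays any role.

The ingredients have the following sources. Following a kernel element along
a chain is the method of Eisenbud and Harris for the Gieseker-Petri theorem
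\cite{EH83}, adapted to chains of elliptic curves by Welters \cite{We}.
Teixidor i Bigas \cite{Te} applied it to \eqref{eq:mult}, proving injectivity
in degree at most $g+1$, and the monotonicity of $\gamma$ is essentially her
argument. Leading terms of kernel elements are also used by Farkas
\cite[\S 2]{Fa26} for Gaussian maps in rank $2$. From \cite{LOTZ} we take the
idea of varying the nodes to destroy a three-term dependence, with torsion
points detecting the variation. The three stretches of the chain on which we
apply this idea, and the bound of three terms on them, correspond to the three
blocks of \cite[\S 7]{LOTZ}; there is a similar division in \cite{JP}. Our
contribution is to carry the leading coefficients of a single quadric through
these stretches. No result of \cite{LOTZ}, \cite{JP} or \cite{FJP} is used,
and the only substantial result we quote is the existence of refined limit
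linear series \cite{EH86}.

The paper is organized as follows. In \S\ref{sec:nondeg} we show that a
certain cross-ratio on an elliptic curve is nonconstant. In \S\ref{sec:bg} we
recall limit linear series and compare the limits of a quadric on the two
sides of a node. In \S\ref{sec:setup} we introduce the discrete data, and in
\S\ref{sec:crit} we give a criterion for $\gamma$ to increase. All of this is
valid for any dimension $r$ and degree $d$. In \S\ref{sec:r6} we apply the
criterion three times to prove Theorem \ref{thm:main}.

\begin{rem}\label{rem:field}
Since $2(g+3)>2g-2$, the maps \eqref{eq:mult} form a map of vector bundles on
the relative space of linear series, which is proper over the moduli space.
Hence $\cD_g$ is closed and defined over $\QQ$, and we may work over $\CC$
from now on. The locus of chains is irreducible, so it is enough to find one
chain outside the closure of $\cD_g$.
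\end{rem}

\section{A nondegeneracy calculation}\label{sec:nondeg}

Fix an elliptic curve $E$ over $\overline{\QQ}$, and let $\pi:E\to\PP^1$ be
the quotient by $\pm1$, also defined over $\overline{\QQ}$. Throughout the
paper, $k$ denotes an algebraically closed subfield of $\CC$. A point of a
complex projective space is \textbf{$k$-rational} if its coordinates can be
scaled to lie in $k$. Whether the cross-ratio of four distinct points of
$\PP^1$ lies in $k$ does not depend on their order.

\begin{lem}\label{lem:cross}
Let $F_1,F_2,F_3$ be nonzero linear forms on $\PP^1$ with sum $0$ and with
distinct zeroes $p_1,p_2,p_3$, and let $p$ be a fourth point. Then
$(F_1(p):F_2(p):F_3(p))$ is $k$-rational if and only if the cross-ratio of
$p,p_1,p_2,p_3$ lies in $k$.
\end{lem}

\begin{proof}
The coordinate $-F_1/F_2$ takes the values $0,\infty,1$ at $p_1,p_2,p_3$, so
its value $\chi$ at $p$ is the cross-ratio. The point in question is
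$(-\chi:1:\chi-1)$.
\end{proof}

\begin{prop}\label{prop:nondeg}
Let $v\in E(\CC)$ be non-torsion, and let $m_0>m_1>m_2>m_3\geq0$ be integers.
Then the four points $\pi(m_iv)$ are distinct, and their cross-ratio lies in
$k$ if and only if $v\in E(k)$.
\end{prop}

\begin{proof}
For $w\in E(\CC)$ we have $\pi(m_iw)=\pi(m_jw)$ exactly when $w$ is killed by
$m_i+m_j$ or by $m_i-m_j$. This gives the first assertion. The cross-ratio of
the $\pi(m_iw)$ is thus a rational function $\chi(w)$ on $E$, defined over
$\overline{\QQ}$, with $\chi(v)\neq0,1,\infty$. Now take $w$ of exact order
$m_0+m_1$. For every pair $i\neq j$ other than $\{0,1\}$ we have
$0<|m_i\pm m_j|<m_0+m_1$, so exactly two of the four points coincide, and
$\chi(w)\in\{0,1,\infty\}$. Therefore $\chi:E\to\PP^1$ is a finite morphism
defined over $k$. As $k$ is algebraically closed, the preimage of $\PP^1(k)$
is $E(k)$.
\end{proof}

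\section{Background on limit linear series, and limits of quadrics}
\label{sec:bg}

We begin with the chain to which we degenerate.

\begin{sit}\label{sit:chain}
Set $k_0=\overline{\QQ}$. For $\mu=1,\dots,g$ in turn, choose
$u_\mu\in E(\CC)$ not lying in the countable set $E(k_{\mu-1})$, and let
$k_\mu\subseteq\CC$ be the algebraic closure of $k_{\mu-1}(u_\mu)$. In
particular, no $u_\mu$ is torsion. Let $E_1,\dots,E_g$ be copies of $E_\CC$,
with the points $0$ and $u_\mu$ marked on $E_\mu$. Form the stable curve $X_0$
by gluing $u_\mu\in E_\mu$ to $0\in E_{\mu+1}$ for all $\mu<g$.
\end{sit}

Let $X\to\Spec\CC[[t]]$ be a flat proper family with regular total space and
smooth generic fiber. Suppose that its special fiber is obtained from $X_0$ by
inserting chains of smooth rational curves at the nodes. Call the components
$Z_1,\dots,Z_N$, in order, and call the two marked points of $Z_i$ by the
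names $P_i$ and $Q_i$, so that $Q_i$ is glued to $P_{i+1}$. If $Z_i=E_\mu$,
then $Q_i-P_i=u_\mu$.

Given a $\fg^r_d$ $(\sL,V)$ on the generic fiber, there are extensions $\sL_i$
of $\sL$ to $X$ having degree $d$ on $Z_i$ and degree $0$ on the other
components, with
$$\sL_{i+1}=\sL_i\bigl(-d(Z_{i+1}+\dots+Z_N)\bigr).$$
The lattice $M_i=V\cap\Gamma(X,\sL_i)$ is free of rank $r+1$ over $\CC[[t]]$,
and restriction identifies $V_i=M_i/tM_i$ with a $\fg^r_d$ on $Z_i$. These
series form the limit linear series of $(\sL,V)$. It is \textbf{refined} if
for all $i<N$, the vanishing orders of $V_{i+1}$ at $P_{i+1}$ are the numbers
$d-b$, where $b$ runs over the vanishing orders of $V_i$ at $Q_i$. We use the
following case of \cite[Theorem 2.6]{EH86}.

\begin{thm}[Eisenbud-Harris]\label{thm:EH}
Suppose we are given a smoothing of $X_0$ over $\CC[[t]]$ and a $\fg^r_d$ on
its geometric generic fiber. After a finite base change and blowups at nodes
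of the special fiber, the family has the form above, the $\fg^r_d$ is defined
on the generic fiber, and its limit is refined.
\end{thm}

Next we attach local invariants to a quadric.

\begin{defn}\label{defn:leading}
A \textbf{relation} on a linear series $(\sL,V)$ on a smooth curve is a
nonzero element $q$ of the kernel of \eqref{eq:mult}. Suppose the curve is
defined over $\CC$, and let $P$ be a point of it. Choose a basis
$\sigma_0,\dots,\sigma_r$ of $V$ with distinct vanishing orders
$a_0,\dots,a_r$ at $P$, and write
$$q=\sum_{j\leq j'}c_{jj'}\sigma_j\sigma_{j'}.$$
The nonzero summands are the \textbf{terms} of $q$. The \textbf{order}
$\alpha=\ord_Pq$ is the least value of $a_j+a_{j'}$ among the terms, and the
terms attaining it are the \textbf{leading terms} at $P$. Their values at $P$,
as sections of $\sL^{\otimes2}(-\alpha P)$, are nonzero. These values are the
coordinates of a point of projective space, the \textbf{leading vector} of $q$
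at $P$. We disregard the order of its coordinates.
\end{defn}

The order, the pairs $\{a_j,a_{j'}\}$ occurring in leading terms, and the
leading vector are all independent of the basis. Indeed, they depend only on
the initial form of $q$ in the symmetric square of the graded space associated
to the filtration of $V$ by vanishing order at $P$. Since $q$ is a relation,
the coordinates of the leading vector sum to $0$. In particular, \emph{there
are at least two leading terms}.

\begin{sit}\label{sit:relation}
Suppose that $X$ is as above, that $(\sL,V)$ is a $\fg^r_d$ on its generic
fiber with refined limit, and that $q$ is a relation on $(\sL,V)$. For each
$i$, multiply $q$ by the power of $t$ which puts it in $\Sym^2M_i$ but not in
$t\Sym^2M_i$, and reduce modulo $t$. The result is a relation $q_i$ on $V_i$.
\end{sit}

\begin{lem}\label{lem:node}
In Situation \ref{sit:relation}, for $i<N$ we have
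$$2d-\ord_{Q_i}q_i\leq\ord_{P_{i+1}}q_{i+1}.$$
If equality holds, then $q_i$ at $Q_i$ and $q_{i+1}$ at $P_{i+1}$ have the
same leading vector.
\end{lem}

\begin{proof}
Since $t^dM_i\subseteq M_{i+1}\subseteq M_i$, there are a basis $(\sigma_j)$
of $M_i$ and integers $0\leq e_j\leq d$ such that the
$\tau_j=t^{e_j}\sigma_j$ form a basis of $M_{i+1}$. Choose formal coordinates
at the node with $t=xy$, where $x=0$ on $Z_i$ and $y=0$ on $Z_{i+1}$. If
$\epsilon$ is a local generator of $\sL_i$, then $y^d\epsilon$ generates
$\sL_{i+1}$. As $\tau_j$ is a section of $\sL_{i+1}$, we can write
$$\sigma_j=y^{d-e_j}f_j\cdot\epsilon,\qquad
\tau_j=x^{e_j}f_j\cdot y^d\epsilon,\qquad f_j\in\CC[[x,y]].$$
So $\sigma_j|_{Z_i}$ and $\tau_j|_{Z_{i+1}}$ vanish at the node to orders at
least $d-e_j$ and $e_j$. The orders of a basis of a linear series sum to at
most the sum of its vanishing sequence, with equality only if they are
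distinct. By refinedness, the two vanishing sequences at the node have total
sum $(r+1)d$. It follows that every $f_j(0)$ is nonzero and that the $e_j$ are
distinct. Both bases may thus be used in Definition \ref{defn:leading}.

Scale $q=\sum c_{jj'}\sigma_j\sigma_{j'}$ so that the least $t$-adic valuation
$\val(c_{jj'})$ is $0$, and let $e$ be the maximum of
$e_j+e_{j'}-\val(c_{jj'})$. Then $q_i$ is the reduction of $q$, and $q_{i+1}$
is the reduction of
$$t^eq=\sum t^{e-e_j-e_{j'}}c_{jj'}\tau_j\tau_{j'}.$$
A term of $q_i$ has $\val(c_{jj'})=0$, and hence $e_j+e_{j'}\leq e$. A term of
$q_{i+1}$ has $\val(c_{jj'})=e_j+e_{j'}-e$, and hence $e_j+e_{j'}\geq e$.
Therefore
$$2d-\ord_{Q_i}q_i\leq e\leq\ord_{P_{i+1}}q_{i+1}.$$
In the case of equality, the leading terms on both sides are indexed by the
pairs with $\val(c_{jj'})=0$ and $e_j+e_{j'}=e$, and on both sides their
values are $c_{jj'}(0)f_j(0)f_{j'}(0)$.
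\end{proof}

\section{General setup}\label{sec:setup}

In this section and the next we remain in Situation \ref{sit:relation}. Order
the marked points as $P_1,Q_1,P_2,Q_2,\dots,Q_N$. A \textbf{step} is a pair
$(A,A')$ of consecutive marked points; it crosses either a component or a
node. The leading terms and leading vector at $P_i$ or $Q_i$ always mean those
of $q_i$.

\begin{notn}
Let $g(i)$ be the number of genus-$1$ curves among $Z_1,\dots,Z_i$. With $a$
and $b$ running over the vanishing orders of $V_i$ at $P_i$ and $Q_i$
respectively, set
\begin{align*}
S(P_i)&=\{a-g(i-1)\}, & \gamma(P_i)&=\ord_{P_i}q_i-2g(i-1),\\
S(Q_i)&=\{d-b-g(i)\}, & \gamma(Q_i)&=2d-\ord_{Q_i}q_i-2g(i).
\end{align*}
\end{notn}

At each marked point $A$, the set $S(A)$ consists of $r+1$ integers. The
leading terms at $A$ correspond to distinct unordered pairs of elements of
$S(A)$, repetition allowed, with sum $\gamma(A)$.

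\begin{lem}\label{lem:step}
Let $(A,A')$ be a step.
\begin{enumerate}
\item There is a bijection $s\mapsto s'$ from $S(A)$ to $S(A')$ such that
$s'\geq s$, with at most one exception. An exception occurs only if the step
crosses a genus-$1$ component, and then $s'=s-1$.
\item We have $\gamma(A')\geq\gamma(A)$.
\item If $\gamma(A')=\gamma(A)$ and the step does not cross a genus-$1$
component, then the leading vectors at $A$ and $A'$ agree.
\end{enumerate}
\end{lem}

We say that the exceptional element in (i), if there is one, \textbf{drops}.

\begin{proof}
For a node, this is refinedness together with Lemma \ref{lem:node}. Suppose
the step crosses $Z_i$, of genus $\varepsilon\in\{0,1\}$. Any two flags in a
vector space have a common adapted basis, so $V_i$ has a basis $(\sigma_j)$
with distinct orders $a_j$ at $P_i$ and distinct orders $b_j$ at $Q_i$. Let
$s_j\in S(P_i)$ and $s_j'\in S(Q_i)$ be the corresponding elements, and put
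$\alpha=\ord_{P_i}q_i$ and $\beta=\ord_{Q_i}q_i$. Then
$$s_j'-s_j=d-\varepsilon-a_j-b_j,\qquad
\gamma(Q_i)-\gamma(P_i)=2d-2\varepsilon-\alpha-\beta.$$
We always have $a_j+b_j\leq d$, and every term of $q_i$ satisfies
\begin{equation}\label{eq:term}
\alpha\leq a_j+a_{j'},\qquad\beta\leq b_j+b_{j'}.
\end{equation}

If $\varepsilon=0$, this gives (i) and (ii). If moreover $\alpha+\beta=2d$,
then every term is a nonzero section of the trivial bundle
$\sL_i^{\otimes2}|_{Z_i}(-\alpha P_i-\beta Q_i)$, which gives (iii).

If $\varepsilon=1$, then because $Q_i-P_i$ is not torsion, at most one index
$\delta$ has $a_\delta+b_\delta=d$. This gives (i). A product of two nonzero
sections is nonzero, so $q_i$ is not divisible by $\sigma_\delta$. It
therefore has a term not involving $\sigma_\delta$, and \eqref{eq:term}
applied to this term gives $\alpha+\beta\leq2d-2$, which is (ii).
\end{proof}

It is convenient to follow the complement of $S(A)$. For a finite set
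$S\subseteq\ZZ$, put
$$\psi_S(m)=\#\{s\in S:s<m\}-m.$$
The difference $\psi_S(m)-\psi_S(m+1)$ is $0$ if $m\in S$ and $1$ otherwise,
so $\psi_S$ restricts to a decreasing bijection $\ZZ\smallsetminus S\to\ZZ$.

\begin{defn}
The $\ell$th \textbf{hole} $h_\ell$ of $S$ is the unique integer outside $S$
with $\psi_S(h_\ell)=\ell$. Equivalently, it is the largest $m$ with
$\psi_S(m)\geq\ell$. We write $h_\ell(A)$ for the $\ell$th hole of $S(A)$.
\end{defn}

Thus $h_1>h_2>h_3>\cdots$. For comparison, $h_\ell+\ell$ is the column length
denoted $\bar\lambda^\ell$ in \cite{LOTZ}.

\begin{lem}\label{lem:holes}
If $h_\ell$ increases in a step, then some element $s$ drops in that step, and
$h_\ell$ goes from $s-1$ to $s$. In particular, at most one hole increases in
each step.
\end{lem}

\begin{proof}
By Lemma \ref{lem:step}(i), we have $\psi_{S(A')}(m)\leq\psi_{S(A)}(m)$ unless
$m$ is an element which drops. On the other hand, every $m$ with
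$h_\ell(A)<m\leq h_\ell(A')$ satisfies $\psi_{S(A')}(m)\geq\ell>\psi_{S(A)}(m)$.
So there is only one such $m$, and it drops.
\end{proof}

\section{A criterion for the order to increase}\label{sec:crit}

We now determine what happens to the leading vector across a genus-$1$
component on which $\gamma$ does not change.

\begin{prop}\label{prop:elliptic}
Let $(P,Q)$ be a step crossing a genus-$1$ component, and put $u=Q-P$. Suppose
that $\gamma(P)=\gamma(Q)=c$, and that there are at most three leading terms
at each of $P$ and $Q$.
\begin{enumerate}
\item If $u\in E(k)$ and the leading vector at $P$ is $k$-rational, then so is
the leading vector at $Q$.
\item If $s$ drops and $c-s\notin S(P)\cup S(Q)$, then the leading vector at
$Q$ is $k$-rational if and only if $u\in E(k)$.
\item If $s$ drops and $c+1-s\notin S(P)\cup S(Q)$, then the leading vector at
$P$ is $k$-rational if and only if $u\in E(k)$.
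\end{enumerate}
\end{prop}

\begin{proof}
Keep the notation of the proof of Lemma \ref{lem:step}, so that now
$\alpha+\beta=2d-2$. By \eqref{eq:term}, every term of $q_i$ is a section of
the degree-$2$ line bundle
$$\mathscr M=\sL_i^{\otimes2}|_{Z_i}(-\alpha P-\beta Q).$$
Let $F_1,\dots,F_n$ be the terms not involving $\sigma_\delta$ (all the terms,
if there is no $\delta$), and let $F_0$ be the sum of the others. We have seen
that $n\geq1$, and as sections of $\mathscr M$ we have
$$F_0+F_1+\dots+F_n=0.$$
For a term $F_\nu=c_{jj'}\sigma_j\sigma_{j'}$ with $\nu\geq1$, both
inequalities \eqref{eq:term} must be equalities, and
$a_j+b_j=a_{j'}+b_{j'}=d-1$. Thus $F_\nu$ is leading at both $P$ and $Q$, and
$s_j+s_{j'}=c$. At most one term involving $\sigma_\delta$ is leading at $P$,
and there is one exactly when $F_0(P)\neq0$. Hence the leading vector at $P$
consists of the nonzero entries of $(F_0(P),\dots,F_n(P))$, and likewise at
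$Q$.

We next choose a convenient origin on $Z_i$. If $a_j+b_j=d-1$, then
$\dv\sigma_j=a_jP+b_jQ+R_j$ for some point $R_j$. These divisors are linearly
equivalent, so $R_j-s_ju$ does not depend on $j$. Choose $v\in E(\CC)$ with
$2v=u$. It is not torsion, and $v\in E(k)$ if and only if $u\in E(k)$. Change
the identification of $Z_i$ with $E_\CC$ by a translation so that
$$R_j=(2s_j-c)v.$$
This affects neither $u$ nor the leading vectors. For $\nu\geq1$, the two
zeroes of $F_\nu$ are now $\pm m_\nu v$, where $m_\nu=|s_j-s_{j'}|$. Hence
$\mathscr M\cong\pi^*\sO(1)$, and we may regard all the $F_\nu$ as linear
forms on $\PP^1$. For $\nu\geq1$, the zero of $F_\nu$ is
$p_\nu=\pi(m_\nu v)$. Distinct pairs with the same sum have distinct
differences, so the $p_\nu$ are distinct. They also differ from $\pi(P)$ and
$\pi(Q)$, since $F_\nu$ is leading at both points.

If $s=s_\delta$ drops, then $a_\delta P+b_\delta Q\sim a_jP+b_jQ+R_j$ gives
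$R_j=P+(s_j-s+1)u$, and therefore
\begin{equation}\label{eq:PQ}
P=(2s-2-c)v,\qquad Q=(2s-c)v.
\end{equation}

(i) Here $v\in E(k)$, so the $p_\nu$ are $k$-rational. We claim that
$P\in E(k)$. If some element drops, this follows from \eqref{eq:PQ}. Otherwise
$F_0=0$, and $F_1,\dots,F_n$ are at most three pairwise independent forms with
sum $0$, so $n=3$. By Lemma \ref{lem:cross}, the cross-ratio of
$\pi(P),p_1,p_2,p_3$ lies in $k$. Then $\pi(P)$ is $k$-rational, and the claim
follows.

A linear form is determined by its zero and its value at one other point.
Since the leading vector at $P$ is $k$-rational, a common rescaling makes
$F_1,\dots,F_n$ defined over $k$, and then so is $F_0$. Evaluating at
$Q=P+u\in E(k)$ proves (i).

(ii) A leading term at $P$ involving $\sigma_\delta$ would correspond to the
pair $\{s,c-s\}$. As $c-s\notin S(P)$, there is none, so $F_0(P)=0$. As
$s-1\in S(Q)$ and $c-s\notin S(Q)$, we have $2s\neq c+1$, and so
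$\pi(P)\neq\pi(Q)$ by \eqref{eq:PQ}. Thus $F_0$ is either zero, or has its
only zero at $\pi(P)$.

In either case, the nonzero forms among $F_0,\dots,F_n$ have distinct zeroes,
and none vanishes at $\pi(Q)$. Each therefore contributes a coordinate to the
leading vector at $Q$, so there are at most three of them. They sum to $0$, so
there are exactly three. By \eqref{eq:PQ}, their zeroes together with $\pi(Q)$
are four distinct points of the form $\pi(mv)$, with $m$ a nonnegative
integer. Lemma \ref{lem:cross} and Proposition \ref{prop:nondeg} now give
(ii).

(iii) A leading term at $Q$ involving $\sigma_\delta$ would correspond to the
pair $\{s-1,c+1-s\}$. As $c+1-s\notin S(Q)$, we get $F_0(Q)=0$. As
$s\in S(P)$ and $c+1-s\notin S(P)$, we again have $2s\neq c+1$. The argument
for (ii) now applies with $P$ and $Q$ interchanged.
\end{proof}

The criterion follows by playing (ii) against (iii).

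\begin{prop}\label{prop:crit}
Let $H=h_\ell+h_{\ell'}$ with $\ell\neq\ell'$, and let $c$ be an integer.
Suppose that the marked point $A$ precedes the marked point $B$, that
$$H(A)\leq c-1\quad\text{and}\quad H(B)\geq c+1,$$
and that there are at most three leading terms at every marked point from $A$
to $B$, inclusive. Then $\gamma$ is not identically equal to $c$ from $A$ to
$B$.
\end{prop}

\begin{proof}
Suppose that it is. By Lemma \ref{lem:holes}, $H$ increases by at most $1$ in
each step. So between $A$ and $B$ there is a step in which $H$ goes from $c-1$
to $c$, and a later step in which it goes from $c$ to $c+1$. In each of these
steps some element $s$ drops, one of the two holes goes from $s-1$ to $s$, and
the other hole stays fixed. The fixed hole is $c-s$ in the first step and
$c+1-s$ in the second. Thus parts (ii) and (iii) of Proposition
\ref{prop:elliptic} apply to these two steps, respectively.

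Let the second step cross $E_\mu$, and take $k=k_{\mu-1}$, so that
$u_1,\dots,u_{\mu-1}\in E(k)$. By Proposition \ref{prop:elliptic}(ii), the
leading vector at the end of the first step is $k$-rational. By Proposition
\ref{prop:elliptic}(i) and Lemma \ref{lem:step}(iii), it stays $k$-rational up
to the beginning of the second step. Proposition \ref{prop:elliptic}(iii) then
gives $u_\mu\in E(k_{\mu-1})$, contrary to the choice made in Situation
\ref{sit:chain}.
\end{proof}

\section{The $r=6$ case}\label{sec:r6}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:field}, it suffices to show that $X_0$ is not in the
closure of $\cD_g$. If it were, there would be a smoothing of $X_0$ over
$\CC[[t]]$ whose geometric generic fiber has a $\fg^6_{g+3}$ with a relation.
By Theorem \ref{thm:EH}, we could then put ourselves in Situation
\ref{sit:relation}, with $r=6$ and $d=g+3$. We derive a contradiction.

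Vanishing orders are nonnegative, so the elements of $S(P_1)$ are at least
$0$, and those of $S(Q_N)$ are at most $d-g=3$. At each point there are at
least two leading terms, hence two different pairs with sum $\gamma$. It
follows that
\begin{equation}\label{eq:ends}
\gamma(P_1)\geq2\quad\text{and}\quad\gamma(Q_N)\leq4.
\end{equation}
The same bounds on $S(P_1)$ and $S(Q_N)$ show that $(h_1,h_2,h_3)$ equals
$(-1,-2,-3)$ at $P_1$ and $(6,5,4)$ at $Q_N$. Put
$$H_2=h_1+h_2,\qquad H_3=h_1+h_3,\qquad H_4=h_2+h_3,$$
so that $H_2>H_3>H_4$ at every marked point. We claim that for $c=2,3,4$ and
every marked point $B$,
\begin{equation}\label{eq:claim}
H_c(B)\geq c+1\quad\Longrightarrow\quad\gamma(B)\geq c+1.
\end{equation}
Since $H_4(Q_N)=9$, the case $c=4$ gives $\gamma(Q_N)\geq5$, contradicting
\eqref{eq:ends}. It remains to prove the claim, which we do by induction on
$c$.

As $\gamma$ is nondecreasing, we may assume that $B$ is the first marked point
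with $H_c\geq c+1$. We have $H_c(P_1)<0$, so there is a last marked point $A$
before $B$ with $H_c(A)\leq c-1$. Since $H_c$ increases by at most $1$ in each
step, $H_c(A)=c-1$, and
\begin{equation}\label{eq:window}
c-1\leq H_c\leq c+1\quad\text{from $A$ to $B$.}
\end{equation}
We have $\gamma(A)\geq c$. For $c=2$ this follows from \eqref{eq:ends}, and
for $c>2$ it follows from the induction hypothesis, because
$H_{c-1}(A)\geq H_c(A)+1=c$. So if \eqref{eq:claim} fails, then $\gamma$ is
identically $c$ from $A$ to $B$. By Proposition \ref{prop:crit}, some marked
point in this range must then have at least four leading terms.

At that point, the set $S$ contains four pairs with sum $c$. These pairs are
disjoint, and at most one of them is a repeated element. Since $S$ has only
seven elements, $c$ is even and $S$ is symmetric under $s\mapsto c-s$. For
$h\notin S$ we then have $c-h\notin S$ and $\psi_S(c-h)=7-c-\psi_S(h)$, so
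that
$$h_\ell+h_{7-c-\ell}=c\quad\text{for all }\ell.$$
If $c=2$, this gives $H_4=2$, and so $H_2\geq4$. If $c=4$, it gives $H_2=4$,
and so $H_4\leq2$. Both conclusions contradict \eqref{eq:window}. This proves
\eqref{eq:claim}, and with it the theorem.
\end{proof}

\begin{rem}
A single application of Proposition \ref{prop:crit} shows likewise that no
$\fg^4_{g+2}$ on a general curve maps it into a quadric. In that case the
analogue of \eqref{eq:ends} makes $\gamma$ identically $2$, a set of five
integers allows at most three leading terms, and $h_1+h_2$ goes from $-3$ to
$7$. This statement was previously known for $g=10$, $g=12$ and odd
$g\geq11$; see \cite[\S 2]{Ro} for references.
\end{rem}

\end{document}
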